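\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\JJ}{{\mathcal J}}

\begin{document}

\title[Extrema and isotopy classes of quartic polynomials]
{Extrema and the isotopy classification of Morse polynomials of degree four on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, without a computer, Vassiliev's theorem that the Morse polynomials $\R^2\to\R$ of degree four with non-discriminantal principal parts form 71 isotopy classes. We show that the classes do not change if one keeps track of the extrema only and allows all other critical points to degenerate. The remaining problem is solved mainly by convexity. The sixteen classes with nine real critical points and no maxima are described together by Laurent polynomials in one variable.
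\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The non-Morse members of a family of real functions form its {\em caustic}, and the components of the complement of the caustic are the {\em isotopy classes} of Morse functions in the family; see \cite{AGV}. For polynomials in two variables, degree four is the first in which the numbers of critical points of each index do not determine the class. The possible numbers of critical points of such polynomials are discussed in \cite{Dur}, and their topological types in \cite{Arn}. The isotopy classes in degree four were found by V.A.~Vassiliev \cite{V}. He has also treated the simple singularities \cite{Vs} and the other parabolic ones \cite{VP,VJ}.

The proof in \cite{V} has three parts. A program enumerates almost $300\,000$ collections of intersection data of vanishing cycles. Results of P.~Jaworski \cite{J1,J2} show that the moves made by the program can be performed on polynomials. A study of special polynomials with two degenerate critical points then shows how many classes correspond to each output. Below we obtain the classification directly, without any of these three parts.

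\subsection{Stating the problem}
Let $f:\R^2\to\R$ be a polynomial of degree four. We always require its principal homogeneous part $f_4$ to be {\em non-discriminantal}, that is, to vanish on four distinct complex lines. Let $2n$ of these lines be real. The {\em type} of $f$ is $X_9^+$ or $X_9^-$ if $n=0$, according to the sign of $f_4$; it is $X_9^1$ if $n=1$, and $X_9^2$ if $n=2$. Denote by $\PP$ the space of all polynomials of one type. Each $f\in\PP$ has nine complex critical points, counted with multiplicities; critical values will be counted in the same way.

The polynomial $f$ is {\em Morse} if its real critical points are non-degenerate. We seek the components of the set of Morse polynomials in $\PP$. They are preserved by the connected group $G$ of orientation-preserving affine maps of $\R^2$. A class is {\em chiral} if it is not preserved by reflections.

\subsection{About the methods}
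The condition ``$f$ has a Morse minimum at a given point'' is convex in $f$, while the condition ``$f$ has no other extrema'' is not. Theorem~\ref{marked} allows us to drop the second condition. To prove it we remove superfluous extrema by moving one critical value at a time.

Moving critical values is the method of Lyashko and Looijenga \cite{Lo}, which is also basic in \cite{V}. Our Lemma~\ref{compact} is a real variant, with a direct proof, of the properness theorems of Jaworski \cite{J1,J2} and of Hertling and Roucairol \cite{HR}. The description of real rational functions by nets in \S\ref{nets} follows Eremenko and Gabrielov \cite{EG}; see also \cite{SV}. The remark that three minima are never collinear, its use for distinguishing two classes with four minima, and the reducible curves of \S\ref{mixed} as representatives of classes are all found in \cite{V}.

\section{Invariants of isotopy classes}

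\subsection{Trivial invariant}
The {\em passport} of a Morse polynomial is the pair $(k,l)$ of the numbers of its minima and maxima. The index of $\nabla f$ at infinity is $1-2n$, so $f$ has $2(k+l+n)-1$ real critical points. Therefore
\begin{equation}\label{bound}
k+l\le 5-n,
\end{equation}
with equality exactly when all nine critical points are real. By perturbation, (\ref{bound}) also holds for the numbers of Morse extrema of any $f\in\PP$.

Restricting $f$ to a line, we see that
\begin{equation}\label{line}
\text{no three Morse minima are collinear, and } f_4(p-p')>0
\end{equation}
for any two Morse minima $p\ne p'$. Applying this to $-f$ shows that $l\le1$ for the type $X_9^+$; clearly also $k\ge1$ for this type. Call a passport {\em admissible} if it satisfies (\ref{bound}) and, for $X_9^+$, these two inequalities (for $X_9^-$, the same inequalities with $k$ and $l$ exchanged).

\subsection{Marked extrema}
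\begin{definition}
$\EE_{k,l}$ is the space of polynomials $f\in\PP$ with an unordered set of $k$ marked Morse minima and an unordered set of $l$ marked Morse maxima. Nothing is required of the other critical points of $f$.
\end{definition}

The projection $\EE_{k,l}\to\PP$ is a local diffeomorphism. Every isotopy class with passport $(k,l)$ is an open subset of $\EE_{k,l}$.

\subsection{Main theorems}

\begin{theorem}\label{marked}
If $(k,l)$ is admissible, then each connected component of $\EE_{k,l}$ contains exactly one isotopy class with passport $(k,l)$.
\end{theorem}

\begin{theorem}[the classification of \cite{V}]\label{main}
For each type, the passports of Morse polynomials are exactly the admissible ones. Each of them belongs to a single isotopy class, with the following exceptions and those obtained from them by $f\mapsto -f$.

{\rm a)} For $X_9^+$ the passport $(4,0)$ belongs to two classes. In one the four minima are in convex position, and in the other they are not.

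{\rm b)} For $X_9^+$, $X_9^1$, $X_9^2$ the passport $(5-n,0)$ belongs to $4$, $8$, $4$ classes respectively. They correspond to the ordered pairs $(a,b)\in\{0,1,2,3\}^2$ with exactly $n$ even entries, and reflections exchange $(a,b)$ with $(b,a)$.

The only chiral classes are those with $a\neq b$ and their negatives. The types $X_9^+$, $X_9^-$, $X_9^1$, $X_9^2$ have $13$, $13$, $29$, $16$ classes, $71$ in all.
\end{theorem}

The totals follow from the other statements, since the four types have $9,9,15,10$ admissible passports.

\subsection{On the proofs of main theorems}
Theorem~\ref{marked} is proved in \S\ref{moving}, and Theorem~\ref{main} in \S\S\ref{pure}--\ref{fewer}. No result of \cite{V} is used in these proofs. The general tools are the versality theorem, the Euler--Jacobi formula, the mountain pass theorem, Newman's lemma and the uniformization theorem.

The main theorems of \cite{V} also attach two labels to the classes: the D-graph, when all critical points are real, and the number Card of the program's states belonging to the class. In \S\ref{dgraphs} we recover the D-graphs, and from them the values of Card for these classes. We do not recompute Card for the classes with non-real critical points. The classification does not depend on these numbers.

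\section{Moving the critical values}\label{moving}

\subsection{The vector fields}
An element of $G$ takes any $f\in\PP$ to the family $S$ of polynomials
$$\alpha x^4+\beta y^4+\sum_{0\le i,j\le2}t_{ij}x^iy^j,\qquad \lambda:=t_{22},$$
where $(\alpha,\beta)$ and the interval of values of $\lambda$ are as follows:
$$\begin{array}{c|c|c|c}
X_9^+&X_9^-&X_9^1&X_9^2\\ \hline
(1,1),\ \lambda>2&(-1,-1),\ \lambda<-2&(1,-1),\ \lambda\in\R&(1,1),\ \lambda<-2
\end{array}$$
The nine monomials $x^iy^j$ form a basis of $\JJ_f=\R[x,y]/(f_x,f_y)$, so that $T_fS=\JJ_f=T_f\PP/T_f(Gf)$. By the versality theorem \cite[vol.~1, \S8]{AGV}, a neighborhood of any $f\in S$ is the product of the bases of miniversal deformations of its critical points, with one factor for each real point or conjugate pair. We call it a {\em product neighborhood}. In particular, the critical values are local coordinates wherever the nine critical points are distinct. Also, a generic path crosses the caustic only at points of type $A_2$, where an extremum and a saddle are born or die.

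For a Morse critical point $q$ of $f$, let $e_q$ be the element of $\JJ_f$ equal to $1$ in the local algebra of $q$ and to $0$ in the others. For real $q$ this is a smooth vector field on the space of pairs $(f,q)$. Along its trajectories $f(q)$ grows with unit speed. In a product neighborhood only the factor containing $q$ changes, so the other critical points keep their values and singularity types. Up to the action of $G$, the trajectories do not depend on the reduction to $S$.

\subsection{Compactness}
Near either end of the interval of values of $\lambda$ there are linear coordinates $X,Y$ in which
$$f_4=\alpha X^4+\Lambda X^2Y^2+\beta Y^4,\qquad \alpha,\beta=\pm1,\quad |\Lambda|\to\infty$$
(the signs $\alpha,\beta$ may be new). At the infinite ends take $x,y$. At the finite end for $X_9^2$ take multiples of $x\pm y$; then $\Lambda\to+\infty$. At the finite end for $X_9^\pm$ take for $X$ a multiple of $x+iy$, and $Y=\bar X$; then $\Lambda\to\pm\infty$.

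Call an end {\em upper} if $X,Y$ are real and $\Lambda\to-\infty$, or if $Y=\bar X$ and $\Lambda\to+\infty$. Otherwise call it {\em lower}. Each type has one end of each kind, and $f\mapsto-f$ exchanges the kinds.

\begin{lemma}\label{monot}
If $q$ is a minimum, then near the lower end the field $e_q$ moves $\lambda$ away from that end.
\end{lemma}

\begin{proof}
By continuity, it is enough to compute $\dot\Lambda$ when the nine critical points $p$ are distinct. Let $H=f_{XX}f_{YY}-f_{XY}^2$. The Euler--Jacobi formula \cite[Ch.~5]{GH} says that $\sum_p g(p)/H(p)=0$ if $\deg g\le3$. Modulo polynomials of degree $\le 3$,
$$\dot f\equiv\dot\Lambda X^2Y^2,\qquad H-6\Lambda(Xf_X+Yf_Y)\equiv36(4\alpha\beta-\Lambda^2)X^2Y^2 .$$
The sums $\sum_p g(p)/H(p)$ for the two left sides are $1/H(q)$ and $9$. Hence $\dot\Lambda=4(4\alpha\beta-\Lambda^2)/H(q)$. Finally, $H(q)>0$ if $X,Y$ are real, and $H(q)<0$ if $Y=\bar X$.
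\end{proof}

\begin{lemma}\label{compact}
Consider a sequence of polynomials $f\in S$ with bounded critical values.

{\rm a)} If $\lambda$ stays away from both ends, then a subsequence converges in $S$.

{\rm b)} Let $\lambda$ tend to the upper end, and let each $f$ have a Morse minimum $q$, which for the type $X_9^+$ is not its only Morse minimum. Then, along a subsequence, at least four critical values tend to the limit of $f(q)$.
\end{lemma}

\begin{proof}
a) Suppose that the coefficients are unbounded. Dilations $f\mapsto\theta^{-4}f(\theta x,\theta y)$ then give in the limit a non-homogeneous $g\in S$ all of whose critical values are zero. The projective curve $g=0$ has total Milnor number 9, hence Euler characteristic $-4+9=5$. A connected curve with $r$ irreducible components has Euler characteristic at most $1+r$, with equality only if its first Betti number is zero. So our curve consists of four concurrent lines, and $g$ is a translate of $g_4$. As $g$ has no terms $x^3,y^3$, we get $g=g_4$, a contradiction.

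b) A translation removes the terms $X^2Y$ and $XY^2$. With $\kappa=|\Lambda|^{1/2}\to\infty$ and $\varepsilon=\operatorname{sign}\Lambda$ we then have
$$f=\varepsilon v^2+\varphi(X)+\psi(Y)+c,\qquad v=\kappa XY-r,$$
where $\varphi,\psi$ are quartics with leading coefficients $\pm1$ and $\varphi(0)=\psi(0)=0$. Put $w=2\varepsilon\kappa v$. The critical points are given by
\begin{equation}\label{crit}
\varphi'(X)=-wY,\qquad \psi'(Y)=-wX .
\end{equation}

{\em Step 1: the limit of the critical points.} Suppose that $r,c,\varphi,\psi$ converge; we denote their limits by the same letters. At the complex critical points,
$$X\varphi'(X)=Y\psi'(Y)=-2\varepsilon v(v+r),\qquad XY=(v+r)/\kappa .$$
If $(X,Y,v)$ were unbounded, the first relations would make $|X|^2,|Y|^2,|v|$ of the same order, contrary to the last one. So these triples are bounded. By (\ref{crit}) and the last relation, their limits satisfy $XY=vX=vY=0$.

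Near $(X_0,0,0)$ with $X_0\ne0$, use the coordinates $X,v$. In them $f$ tends to $\varepsilon v^2+\varphi(X)+c$. So the number of critical points tending to $(X_0,0,0)$ is the multiplicity of $X_0$ as a root of $\varphi'$, and their values tend to $c+\varphi(X_0)$. The same holds for $Y$ and $\psi$.

If a critical point tends to $(0,0,v_0)$ with $v_0\neq0$, then $X,Y=O(1/\kappa)$ by (\ref{crit}), and $v_0=-r$. In the coordinates $\xi=\sqrt\kappa X$, $\eta=\sqrt\kappa Y$, this point tends to the origin and $f$ tends to $\varepsilon(\xi\eta-r)^2+c$. So for $r\ne0$ there is exactly one such point, with limit value $c+\varepsilon r^2$.

All the remaining critical points tend to $(0,0,0)$ and have limit value $c$. There are at least $9-3-3-1=2$ of them, and at least four if $\varphi'(0)=\psi'(0)=0$.

{\em Step 2: $r,c,\varphi,\psi$ are bounded.} Otherwise dilations, which preserve $\kappa$, give a sequence for which the critical values tend to $0$ and $(r,c,\varphi,\psi)$ tends to a limit other than $(0,0,\pm X^4,\pm Y^4)$. By Step~1, this limit has $c=r=0$, and $\varphi,\psi$ vanish at all their critical points. Thus $\varphi=\pm X^4$ and $\psi=\pm Y^4$, a contradiction. So we may assume that Step 1 applies.

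{\em Step 3: the minimum.} We claim that at $q$ the number $w$ is bounded and $X,Y\to0$. Then $v\to0$, and (\ref{crit}) gives $\varphi'(0)=\psi'(0)=0$ in the limit, so Step~1 finishes the proof. We have
$$f_{XX}=2\varepsilon\kappa^2Y^2+\varphi'',\quad f_{YY}=2\varepsilon\kappa^2X^2+\psi'',\quad f_{XY}=w+2\varepsilon\kappa^2XY .$$
If $X,Y$ are real, then $\varepsilon=-1$. The inequalities $f_{XX},f_{YY}>0$ bound $\kappa X$ and $\kappa Y$, and then $f_{XY}^2<f_{XX}f_{YY}$ bounds $w$.

If $Y=\bar X$, then $\varepsilon=1$, the type is $X_9^+$, and $|X|^2=(v+r)/\kappa\to0$. At any Morse minimum $f_{XY}>|f_{XX}|$, so $w$ is bounded below. Let $X_1,X_2$ be two minima. By (\ref{crit}), $|w_1X_1-w_2X_2|\le C|X_1-X_2|$ with a constant $C$. The Euclidean scalar product of $w_1X_1-w_2X_2$ and $X_1-X_2$ equals
$$\tfrac12(w_1+w_2)|X_1-X_2|^2+\tfrac12(w_1-w_2)(|X_1|^2-|X_2|^2).$$
The second term is non-negative because $w$ increases with $|X|$. Hence $w_1+w_2\le2C$, and both $w_1$ and $w_2$ are bounded.
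\end{proof}

\subsection{Raising a minimum}

\begin{proposition}\label{raise}
Let $q$ be a Morse minimum of $f\in S$, which for the type $X_9^+$ is not its only Morse minimum. Suppose that no three of the other eight critical values coincide. Then the trajectory of $e_q$ reaches in finite time a polynomial $f^*\in S$ at which $q$ merges with

{\rm (i)} one saddle, forming a point $A_2$; or

{\rm (ii)} two saddles, forming a point $y^2-x^4$; or

{\rm (iii)} a point $A_2$, forming a point $y^2+x^4$.

\noindent All other critical points keep their types.
\end{proposition}

\begin{proof}
We have $|\nabla f|\to\infty$ at infinity, and $f$ has a second minimum or is unbounded below. By the mountain pass theorem, $f$ always has a real critical value greater than $f(q)$. The other critical values are constant, so the trajectory exists only for a finite time. No four critical values have a common limit. By Lemmas \ref{monot} and \ref{compact}, the trajectory has a limit point $f^*\in S$.

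The corresponding limit of $q$ is degenerate, since otherwise the trajectory could be continued. Its multiplicity is at most three. So in a product neighborhood of $f^*$ the trajectory moves in the space of functions $y^2+P(x)$, where $P$ is a polynomial of degree 3 or 4 with leading coefficient $\pm1$ and zero sum of roots. All critical values of $P$ tend to one limit $c^*$. They control its coefficients, so the trajectory stays in this neighborhood and converges to $f^*$.

The critical points of $P$ other than $q$ have the constant value $c^*>f(q)$. If $P$ is cubic, this is case (i). If $P$ is quartic and these two points are distinct, then $P$ is even and we have case (ii). If they coincide, we have case (iii).
\end{proof}

Applying this to $-f$, we can also lower a maximum. We call both operations {\em pushing} the extremum.

\subsection{Proof of Theorem \ref{marked}}
Call the components of the set of Morse polynomials in $\EE_{k,l}$ {\em chambers}, and call the unmarked extrema {\em free}. The chambers without free extrema are the isotopy classes with passport $(k,l)$. Admissibility provides the second extremum required in Proposition~\ref{raise} for the definite types.

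Let $f$ lie in a chamber $\Omega$, and let $q$ be a free extremum satisfying the condition of Proposition~\ref{raise} on critical values. Pushing $q$ ends in case (i) or (ii), and does not affect the marked points. Near $f^*$ the complement of the caustic has two components. Denote by $\Omega_q$ the chamber containing the one with fewer real critical points.

The chamber $\Omega_q$ does not change when $(f,q)$ is slightly perturbed. Indeed, the new trajectory enters the same product neighborhood. There $f(q)$ moves until it meets the value at an adjacent critical point of $P$, so the trajectory also ends near $f^*$. The pairs $(f,q)$ violating the condition on critical values form a set of codimension at least two. Hence $\Omega_q$ is constant along any path of pairs $(f,q)$ with $f\in\Omega$. Starting close to the caustic, we see that {\em every crossing of a generic wall of $\Omega$ at which $q$ dies leads to $\Omega_q$}.

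Draw all the arrows $\Omega\to\Omega_q$. The components of the resulting graph are those of $\EE_{k,l}$. Each arrow decreases the number of free extrema, and a chamber has no outgoing arrow exactly when it has no free extrema. Newman's lemma \cite{New} states the following. If a directed graph has no infinite directed paths, and the ends of any two arrows with a common origin lead by directed paths to a common vertex, then each component of the graph has exactly one vertex without outgoing arrows.

It remains to check the second hypothesis. Any two arrows from $\Omega$ can be represented by free extrema $q,q'$ of one polynomial $f\in\Omega$ with nine distinct critical values. Let $q\neq q'$. Push $q$; this creates a point $A_2$. Then push $q'$. The only coincidence among the other critical values is at the point $A_2$, so Proposition~\ref{raise} applies and gives case (i) or (iii). The point $A_2$ persists until the end of the second stage. Therefore the whole path can be displaced into $\Omega$, carrying $q$ and $q'$ along.

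In case (i) we arrive at two separate points $A_2$. Two walls of $\Omega$ cross there, at which $q$ and $q'$ respectively die. The four adjacent chambers are $\Omega$, $\Omega_q$, $\Omega_{q'}$ and a common successor of the last two.

In case (iii) we arrive at a point $\pm(y^2+x^4)$, in whose deformation $q$ and $q'$ are the two extrema. Both local walls lead to the same region, so $\Omega_q=\Omega_{q'}$. \hfill$\Box$

\medskip
From now on we assume $k\ge l$ and omit the type $X_9^-$, using $f\mapsto-f$. In convexity arguments we allow all positive definite principal parts in the type $X_9^+$. This adds only the squares of definite quadratic forms, a set of codimension two, and does not change the components of $\EE_{k,l}$. We shall often use that an open continuous surjection with connected fibers induces a bijection of connected components.

\section{Polynomials with nine real critical points and no maxima}\label{pure}

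\subsection{Reduction to Laurent polynomials}
Let $f\in\EE_{5-n,0}$. The form $f_4$ is negative on $n$ arcs of the line at infinity. Choose a point in each arc, and let $\hat\EE$ be the space of polynomials with such a choice. It has the same components as $\EE_{5-n,0}$. The minima and the chosen points are five points of $\R P^2$. By (\ref{line}) no three of them are collinear, so they lie on a unique conic, which is smooth. The restriction $L$ of $f$ to this conic has at least $5-n$ Morse minima.

\begin{lemma}\label{hyper}
The conic is a hyperbola. If it is written as $Q:=xy-1=0$, then
$$L(s)=f(s,1/s)=\sum_{j=-4}^4c_js^j$$
has eight distinct real critical points and poles of order four at $0$ and $\infty$. Its minima are those of $f$, and the poles at which $L\to-\infty$ are the $n$ chosen points.
\end{lemma}

\begin{proof}
On an ellipse we would have $n=0$, and $L$ would be a trigonometric polynomial of degree $\le4$, with at most four minima. On a parabola we would have $n\le1$, and $L$ would be a polynomial of degree $\le8$. It has at most four minima, and at most three if $n=1$, when its coefficient of degree eight is negative. So the conic is a hyperbola.

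Here $c_4=f_4(1,0)$ and $c_{-4}=f_4(0,1)$. Let $n'\geq n$ of these two numbers be negative. On each branch there is a maximum of $L$ between any two minima, and one more for each end where $L\to-\infty$. This gives at least $2(5-n)-2+2n'\ge8$ real critical points. Since $\deg(s^5L')\le8$, all these estimates are equalities and $c_{\pm4}\ne0$.
\end{proof}

Let $\LL_n$ be the space of pairs consisting of a hyperbola and a function $L$ of this form on it, with eight distinct real critical points and $n$ negative poles. Such a function has $5-n$ minima.

\begin{proposition}\label{laurent}
The map $\hat\EE\to\LL_n$ induces a bijection of components.
\end{proposition}

\begin{proof}
Given $(Q,L)\in\LL_n$, let $E$ be the affine space of polynomials of degree $\le4$ that restrict to $L$ and are critical at the minima of $L$. Adding $QR$, where $\deg R\le2$, to any extension of $L$ changes its differential at a point $p$ of the hyperbola by $R(p)\,dQ$. The values of $R$ at up to five points of a smooth conic are arbitrary. So the spaces $E$ are non-empty and form an affine bundle over $\LL_n$. The space $\hat\EE$ is open in this bundle, hence our map is open. Let $F\subset E$ be its fiber.

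For any $f\in E$ we have $f+tQ^2\in F$ for large $t$, uniformly on compact subsets of $E$. Indeed, at a minimum of $L$ the Hessian of $f$ is positive along the hyperbola, and we add $2t\,dQ^2$ to it. The form $f_4+tx^2y^2$ is negative only on small arcs around the negative poles, and has the required type.

If $f\in F$, then $f+tQ^2\in F$ for all $t\ge0$. The minima clearly persist, so we need only check the principal part. For $n=0$ it stays positive. For $n=2$ it stays negative at both poles and positive somewhere on each of the two arcs between them. For $n=1$ it has opposite signs at the poles. If it were not of type $X_9^1$, it would have only real roots. A small perturbation would then give four minima in type $X_9^2$, contrary to (\ref{bound}).

Thus $F$ is non-empty, and any two of its points are joined in $F$ by adding $tQ^2$ to both and then taking the segment between the results.
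\end{proof}

\subsection{Nets}\label{nets}
Choose positively oriented affine coordinates in which the hyperbola is $xy=1$. The parameter $s=x$ is then determined up to a non-zero real factor.

Consider the arcs in the half-plane $\operatorname{Im}s>0$ on which $L$ is real. One arc starts at each of the eight critical points, and three start at each pole. Since $L$ has no non-real critical points, the arcs are disjoint, and $L$ maps each of the eight {\em faces} between them conformally onto a half-plane. So each face has exactly one corner at a pole, and no arc has both ends at poles. Six arcs therefore join poles to critical points. The seventh, the {\em chord}, joins two critical points $\sigma$ and $\tau$, where $L(\sigma)<L(\tau)$. On the real line $\sigma$ is a maximum of $L$ and $\tau$ is a minimum.

Each side of the chord contains a face, and hence a pole. So $\sigma$ and $\tau$ have opposite signs, and each side contains exactly three other critical points, all joined to its pole. Replacing $s$ by $-s$ if necessary, assume that $\sigma>0$.

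\begin{definition}
Let $a$ and $b$ be the numbers of critical points of $L$ in $(0,\sigma)$ and in $(\sigma,+\infty)$.
\end{definition}

Then $(\tau,0)$ and $(-\infty,\tau)$ contain $3-a$ and $3-b$ critical points. The pair $(a,b)$ is locally constant on $\LL_n$. It determines the whole diagram of arcs and real segments, together with the direction in which $L$ increases along each edge. The pole $0$ is negative exactly when $a$ is even, and the pole $\infty$ exactly when $b$ is even. The reflection $x\leftrightarrow y$ acts by $s\mapsto1/s$ and exchanges $a$ and $b$.

Conversely, draw the diagram for any $(a,b)\in\{0,1,2,3\}^2$. Orient the boundaries of its faces in checkerboard fashion, so that the chord goes from $\sigma$ to $\tau$. The edges not ending at poles form a tree, namely two paths joined by the chord. Therefore the real labelings of the eight critical points that increase along these edges form a non-empty convex set.

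Given such a labeling, glue eight upper and lower half-planes according to the diagram, and double the resulting disc. By the uniformization theorem we obtain a real rational function with this diagram, these critical values, and poles of order four at $0$ and $\infty$ (cf.\ \cite{EG,SV}). It is unique if we require $\sigma=1$, and it depends continuously on the labeling. Since $G$ is connected, each pair $(a,b)$ corresponds to exactly one component of one of the spaces $\LL_n$.

Together with Proposition~\ref{laurent} and Theorem~\ref{marked}, this proves statement b) of Theorem~\ref{main}.

\section{Polynomials with nine real critical points having both minima and maxima}\label{mixed}

\begin{lemma}\label{level}
Consider an isotopy class with $k\geq l\ge1$, and with $k\ge2$ if the type is $X_9^+$. Its closure in $\PP$ contains a polynomial $f^*$ at which the limits of all $k+l$ extrema are Morse and have non-zero values, while all other complex critical points have value $0$.
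\end{lemma}

\begin{proof}
Take $f$ in the class with nine distinct critical values $v_p$. Move them by $v_p(t)=(1-t)v_p+td_p$, $0\le t\le1$, using the field $\sum\dot v_pe_p$. Put $d_p=0$ for saddles and non-real points. For minima take $d_p$ so negative, and for maxima so positive, that the minima descend and the maxima ascend relative to every saddle. Choose these $d_p$ distinct and generic, so that for $t<1$ no three values coincide and only real values meet.

The value of an extremum never coincides with three others. Lemma~\ref{compact}b), applied to $f$ and $-f$, therefore excludes both ends. By Lemma~\ref{compact}a), the trajectory has a limit point in $S$ at the end of its interval of existence.

A degeneration at $t<1$ would be a real point $A_2$. It would require a minimum to approach a saddle from below, or a maximum to approach a saddle from above, and our velocities forbid this. So the trajectory exists for all $t<1$. Take for $f^*$ a limit point at $t=1$. The limits of the extrema are Morse because their values are simple.
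\end{proof}

Now let $k+l=5-n$ and $l\ge1$. Then $f^*$ is Morse. Indeed, a point of multiplicity $\mu$ that splits into $\mu$ saddles has index $-\mu$. If its lowest non-constant term has degree $m$, then its index is at least $1-m$, and $\mu\ge(m-1)^2$. This forces $\mu=1$.

So the class contains a polynomial whose zero curve has exactly $4+n$ singular points, all of them real nodes with real branches. An irreducible curve of degree $d$ has at most $(d-1)(d-2)/2$ nodes, so this curve is reducible. Each component has a real branch, so it is real. As the curve has $2n$ real points at infinity, we get the following list. In each case the bounded regions and the nodes account for all nine critical points, so all these curves do give Morse polynomials.

\smallskip
$X_9^+$: {\em two ellipses with four common real points.} The passport is $(4,1)$. These polynomials form a connected set, because the quadruples of points in convex position do, and the ellipses through such a quadruple form an interval in a pencil.

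\smallskip
$X_9^1$: {\em an ellipse and two non-parallel secants.} The crossing point of the secants lies inside or outside the ellipse, and each possibility gives a connected family of curves. In the first case the passport is $(2,2)$. The two signs of the polynomial then lie in one class, since rotation by $\pi/2$ changes the sign of $xy(x^2+y^2-1)$. In the second case the two signs give the passports $(3,1)$ and $(1,3)$.

\smallskip
$X_9^2$: {\em four lines in general position.} They are tangent to a unique parabola, so these curves form a connected family. The two signs give the passports $(2,1)$ and $(1,2)$.

\smallskip
Thus each of these passports belongs to exactly one class.

\section{Polynomials with fewer than nine real critical points}\label{fewer}

Every admissible passport is obtained from one treated in \S\ref{pure} or \S\ref{mixed}, or from its negative, by unmarking some extrema. So $\EE_{k,l}$ is non-empty, and by Theorem~\ref{marked} it remains to count its components. We must consider $k+l\le4$ for $X_9^+$, $k+l\le3$ for $X_9^1$, and $k+l\le2$ for $X_9^2$.

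\subsection{At most three extrema}
We show that $\EE_{k,l}$ is connected. After a small perturbation the marked points are affinely independent. (To move a maximum off the line through minima $(\pm1,0)$, add a small multiple of $y(x^2-1)$.) The group $G$ then takes them to a fixed set $\Pi$; for three points we use that two of them are minima and may be exchanged.

The polynomials of degree $\le4$ with the prescribed Morse extrema at $\Pi$ form a convex cone. Let $K$ be the convex cone of their homogeneous parts of degree four. Every quadratic form is the principal part of a conic through $\Pi$, and products of two such conics are critical at $\Pi$. So the linear map $f\mapsto f_4$ from this cone onto $K$ is open, with convex fibers, and $K$ is open. Let $T$ be the set of forms of the given type. It suffices to show that $K\cap T$ is connected, or that its components are permuted transitively by elements of $G$ preserving $\Pi$.

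For $X_9^+$ the set $T$ is convex and there is nothing to prove. For the other two types there are four cases.

\smallskip
{\em The passports $(0,0)$, $(1,0)$, $(1,1)$.} The prescribed extrema occur for a polynomial of degree at most three; for $(1,1)$ take $x^3-3x+xy^2$. Adding a large multiple of it shows that $K$ contains all forms, and $T$ is connected.

\smallskip
{\em The passport $(2,0)$.} Let $\Pi=\{(\pm1,0)\}$. Then $K=\{f_4(1,0)>0\}$. Indeed, a shear fixing $\Pi$ brings such a form to $cx^4+y^2R$, with $c>0$ and $R$ a quadratic form. This is the principal part of $c(x^2-1)^2+y^2R+Cy^2$, which has Morse minima at $\Pi$ for large $C$. So $K\cap T$ is connected, as is the set of monic quartics in one variable with distinct roots, $2n$ of them real.

\smallskip
{\em The passport $(2,1)$, type $X_9^1$.} Put the minima at $(\pm1,0)$ and the maximum at $(0,1)$. For a quadratic form $R$ with $R(1,0)<0$ and large $C$, the polynomial
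$$y^2R(x,y-1)+C(3y^2-2y^3)$$
is critical at $\Pi$. Its Hessian is non-negative at the first two points and negative at the third. Hence $K+y^2R\subset K$. Since $K$ is open, it is invariant under adding any multiples of $xy^3$ and $y^4$.

Up to positive factors, $K$ thus consists of the quartics $s^4+c_1s^3+c_2s^2+c_3s+c_4$, $s=x/y$, with $(c_1,c_2)$ in a convex set and $(c_3,c_4)$ arbitrary. For fixed $(c_1,c_2)$, the quartics of type $X_9^1$ form a non-empty connected set: the two-root region in the standard plane section of the swallowtail. So $K\cap T$ is connected.

\smallskip
{\em The passport $(3,0)$, type $X_9^1$.} Let $\Pi$ be the vertices of an equilateral triangle. Let $\xi$ be a linear form and $h=\eta_1^2+\eta_2^2$ a positive definite quadratic form. Then $\xi^2h\in K$ if and only if the line $\xi=0$ is not parallel to a side. Necessity follows from (\ref{line}). For sufficiency, take the conics $Q_1,Q_2$ through $\Pi$ with principal parts $\xi\eta_1,\xi\eta_2$. They meet at $\Pi$ and at one point at infinity, and no three of these points are collinear. So they are transversal, and $Q_1^2+Q_2^2$ has Morse minima at $\Pi$.

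Any form in $K\cap T$ can be written as $\xi_1\xi_2h$. Adding $th^2$, $t\ge0$, keeps it in $K$. It stays in $T$ until $\xi_1\xi_2+th$ becomes a square $\xi^2$. So each component of $K\cap T$ contains the forms $(\xi^2-\epsilon h)h$ with small $\epsilon>0$, for some pair $(\xi^2,h)$ as above. These pairs form three connected sets, according to the position of the line $\xi=0$ among the directions of the sides. The rotations of the triangle permute these three sets transitively.

\subsection{Four minima, type $X_9^+$}
Send each element of $\EE_{4,0}$ to its set of marked minima. By (\ref{line}), no three of these points are collinear. The fibers of this map are convex. Over all such quadruples it has the continuous section $Q_1^2+Q_2^2$, where $Q_1,Q_2$ is a basis of the conics through the four points, orthonormal for a fixed scalar product.

So the components of $\EE_{4,0}$ are those of the space of unordered quadruples in general position. There are two: convex quadrilaterals, and triangles with an interior point. Both are preserved by reflections. This proves statement a) of Theorem~\ref{main}.

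\subsection{Three minima and a maximum, type $X_9^+$}
By Theorem~\ref{marked} and Lemma~\ref{level}, each component of $\EE_{3,1}$ contains a polynomial $f^*$ whose five unmarked critical points lie on the curve $f^*=0$. Three of them are limits of saddles and the other two are limits of a conjugate pair.

If all five were non-degenerate, the curve would have five nodes, so it would consist of a conic and two lines. As $f^*_4>0$, these lines would be non-real and conjugate, and only one node could be real. This is a contradiction. So $f^*$ has a degenerate critical point, and this point is real.

The Hessian there is semidefinite, so adding a small definite quadratic form centered at this point turns it into a fifth Morse extremum. Thus our component contains a polynomial with passport $(4,1)$. By \S\ref{mixed}, it contains $x^4+y^4-x^2-y^2$ with one of its four minima unmarked. Rotations permute these minima transitively. Hence $\EE_{3,1}$ is connected, and Theorem~\ref{main} is proved. \hfill$\Box$

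\section{D-graphs}\label{dgraphs}

Suppose that all critical points of $f$ are real. Its {\em D-graph} records their Morse indices and the intersection indices of their vanishing cycles $\Delta_p$ in a surface $f+z^2=\mathrm{const}$, defined by paths in the upper half-plane. Each edge is directed towards the greater critical value. We consider the intersection indices up to the choice of orientations of the cycles. The graph is constant on an isotopy class, since distinct Morse points with equal values have disjoint vanishing cycles.

For the classes of \S\ref{mixed}, the graph is read from the curve $f^*=0$ by the rule of A'Campo and Gusein-Zade \cite{AC,GZ}. Its vertices are the nodes and the bounded regions. A region is joined to the nodes on its boundary and to the regions sharing a side with it.

For a class $(a,b)$, regard the eight faces of \S\ref{nets} as an orthonormal basis of a lattice. For a critical point $p$ of $L$, let $\delta_p$ be the difference of the two faces adjacent to the arc starting at $p$. In particular, $\delta_\sigma=\delta_\tau$.

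\begin{proposition}
The vertices of the D-graph of the class $(a,b)$ are the eight critical points of $L$ and one more saddle $o$. For suitable orientations, $\langle\Delta_p,\Delta_{p'}\rangle=-(\delta_p,\delta_{p'})$, while $\langle\Delta_o,\Delta_p\rangle$ is $1$ for $p=\sigma,\tau$ and $0$ for the other six points. The edges are directed along the boundaries of the faces, and towards $o$.
\end{proposition}

\begin{proof}
Use the representative $f+tQ^2$ with $t$ large. In the coordinates $s=x$, $u=\sqrt t\,Q$ it tends to $u^2+L(s)$. So eight of its vanishing cycles are suspensions of those of $L$. For $\operatorname{Im}c>0$, each face or its mirror image contains one root of $L=c$, and the vanishing cycle of $L$ at $p$ is $\delta_p$. This gives the first formula. The function $L$ is monotone along the boundary of each face, which gives the directions.

The ninth critical point $o$ is a saddle near the center of the hyperbola, with value about $t$. On a level $1\ll c\ll t$ its vanishing cycle is close to the circle $y=\bar x$, $u=-\sqrt c$. It therefore covers the circle $|s|=1$, which separates the four roots of $L=c$ near $0$ from the four near $\infty$.

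In the curve $u^2=c-L(s)$, the vanishing cycle at $p$ is the double cover of an arc joining the two roots that make up $\delta_p$. Only the lift of this arc with $\operatorname{Re}u<0$ meets the ninth cycle. So the intersection index is $\pm1$ if the two roots are separated by the circle, that is, for $p=\sigma,\tau$, and is $0$ otherwise. The two non-zero indices are equal because $\Delta_\sigma-\Delta_\tau$ is isotropic and the intersection form of $X_9$ is semidefinite \cite[vol.~2]{AGV}.
\end{proof}

\begin{remark}
These are the graphs drawn in \cite{V}; the table below matches them with the cases A--D there. Its last row is the number $N$ of total orders of the vertices compatible with the directions of the edges. Integrating along the four arms of the tree of \S\ref{nets} gives
$$N=9!\iint_{x,z>0,\ x+z<1}u_a(x)\,u_b(x)\,u_{3-a}(z)\,u_{3-b}(z)\,z\,dx\,dz,$$
where $u_0=1$, $u_1=x$, $u_2=x-x^2/2$, $u_3=x/2-x^3/6$.
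$$\begin{array}{c|ccc|cccc|ccc}
&\multicolumn{3}{c|}{X_9^+}&\multicolumn{4}{c|}{X_9^1}&\multicolumn{3}{c}{X_9^2}\\ \hline
a,b&1,3&1,1&3,3&1,2&2,3&0,3&0,1&2,2&0,2&0,0\\
\text{case}&\rm A&\rm B&\rm C&\rm A&\rm B&\rm C&\rm D&\rm A&\rm B&\rm C\\
N&732&492&1244&522&740&1300&960&576&1136&3236
\end{array}$$
For the classes of \S\ref{mixed} with passports $(4,1)$, $(3,1)$, $(2,2)$, $(2,1)$, the numbers of orders are $1088$, $1812$, $1064$, $4052$, and the graphs have $8,2,4,2$ automorphisms. The graph of $(a,b)$ has two automorphisms if $a=b$, and one otherwise.

A state of the program of \cite{V} for such a class amounts to an order, taken up to automorphisms, and one of ten positions of zero among the critical values. So Card equals $10N$ divided by the number of automorphisms. In all these cases this agrees with the values that the program produced.
\end{remark}

\end{document}
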